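\documentclass{article}
\usepackage{amsmath}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Leading terms, the Casimir sphere, and equal rank multiplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross, Kostant, Ramond and Sternberg expressed the product of an irreducible representation with a difference of half-spin representations as an alternating sum over a multiplet. We give a short proof that does not assume the Weyl character formula, which is a special case. A trace of the Casimir puts the shifted highest weights of all the constituents on one sphere. Each constituent therefore supplies the leading term in some direction, and the leading terms can be read off, one for each chamber.
\end{abstract}

The massless states of eleven dimensional supergravity form three representations of Spin(9), of dimensions $44$, $84$ and $128=44+84$. Gross, Kostant, Ramond and Sternberg \cite{GKRS} traced such triples to an identity which holds for every equal rank pair. It says that in a certain large virtual representation almost everything cancels. The aim of this note is to prove the identity directly from highest weight theory, by showing that only the extreme terms can survive.

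Let $F$ be a complex semi-simple Lie algebra and $B$ a reductive subalgebra containing a Cartan subalgebra $H$ of $F$. Fix positive roots for $F$, and hence for $B$. The Killing form of $F$ makes the real span $E$ of the roots a Euclidean space and identifies it with a real form of $H$. For $G=B$ or $F$, write $W(G)$ for the Weyl group, ${\cal W}_G\subset E$ for the closed positive chamber, and $\rho_G$ for the half sum of the positive roots. The root hyperplanes of $F$ cut ${\cal W}_B$ into chambers $c{\cal W}_F$, where $c$ runs over a subset $C\subset W(F)$ with ${\bf m}=|W(F)|/|W(B)|$ elements.

All representations are finite dimensional. We write $V_\lambda$ and $U_\mu$ for the irreducible representations of $F$ and $B$ with highest weights $\lambda$ and $\mu$. The algebra $B$ acts on its orthogonal complement $P$ in $F$, and so on the half-spin representations $S^\pm$ of $o(P)$. Their weights are the sums $\frac12\sum\pm\psi$, where $\psi$ runs over the positive roots of $F$ that are not roots of $B$. The number of minus signs is even for $S^+$ and odd for $S^-$. Put
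$$c\bullet\lambda=c(\lambda+\rho_F)-\rho_B .$$

\medskip\noindent{\bf Theorem} \cite{GKRS}. {\it For each dominant integral weight $\lambda$ of $F$, the weights $c\bullet\lambda$, $c\in C$, are distinct and dominant integral for $B$, and as virtual representations of $B$}
\begin{equation}\label{main}
V_\lambda\otimes S^+-V_\lambda\otimes S^-=\sum_{c\in C}\sgn(c)\,U_{c\bullet\lambda}.
\end{equation}

In \cite{GKRS} this is deduced from the Weyl character formulas of $F$ and $B$. That deduction is brief, and for a reader who grants those formulas it remains the quickest. But Weyl's formula is the case $B=H$ of (\ref{main}) and already contains the cancellation, so its proof has to be counted. Other routes use Kostant's cubic Dirac operator \cite{K,L}, or the index theorem and the Borel--Weil theorem \cite{G}. The simplest complete route I know is a Casimir proof of Weyl's formula, by traces \cite{Fr,FH} or by Verma modules \cite{E}, followed by the deduction in \cite{GKRS}.

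Of that route we keep only the first step, the Lemma below. It is essentially Freudenthal's \cite{Fr}, and we prove it in full. The later steps are a norm inequality for weights, which isolates the orbit of $\lambda+\rho_F$; the verification that $c\bullet\lambda$ is dominant; and the regrouping of the Weyl numerator along the cosets of $W(B)$. One comparison of leading terms replaces all three. That each chamber yields a highest weight is known: see Panyushev \cite{P} for spin modules, and compare Kostant's multiplicity one result in \cite{K}. What I have not seen elsewhere is the use of the strict convexity of a sphere to show that every constituent arises in this way.

Besides elementary facts on root systems, we use Schur's lemma, complete reducibility, and the following facts from highest weight theory. The irreducible characters are linearly independent and invariant under the Weyl group. The one with highest weight $\mu$ is $e^\mu$ plus terms $e^{\mu-\sigma}$, where $\sigma$ is a nonzero sum of positive roots.

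To prove (\ref{main}), regard $e^\nu$ as the function $x\mapsto e^{(\nu,x)}$ on $E$. The Laplacian $L$ of $E$ multiplies it by $|\nu|^2$. Let
$$D_G=\prod_{\alpha>0}\left(e^{\alpha/2}-e^{-\alpha/2}\right),$$
the product being over the positive roots of $G$. It changes sign under each reflection in $W(G)$.

\medskip\noindent{\bf Lemma.} {\it If $\chi$ is the character of an irreducible representation of $G$ with highest weight $\mu\in E$, then $L(D_G\chi)=|\mu+\rho_G|^2D_G\chi$.}

\medskip\noindent{\it Proof.} Drop the subscript $G$, and first take $\chi=1$. Since $D$ is alternating, each of its exponents is conjugate to a strictly dominant exponent $\rho-\sigma$, with $\sigma$ a sum of positive roots. For a simple coroot $\alpha^\vee$, the integer $(\sigma,\alpha^\vee)$ is less than $(\rho,\alpha^\vee)=1$, so it is at most $0$. Hence $(\sigma,\sigma)\le0$ and $\sigma=0$. Thus $LD=|\rho|^2D$.

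In general, choose root vectors with $(X_\alpha,X_{-\alpha})=1$, so that $[X_\alpha,X_{-\alpha}]=\alpha\in H$. In the given representation put $t_\alpha(x)=\tr(X_\alpha X_{-\alpha}\exp x)$. The commutator gives $t_\alpha-t_{-\alpha}=(\alpha,\nabla\chi)$, and moving $X_\alpha$ once around the trace gives $t_\alpha=e^\alpha t_{-\alpha}$. So, off the root hyperplanes,
$$\sum_{\alpha>0}(t_\alpha+t_{-\alpha})
=\sum_{\alpha>0}\frac{e^\alpha+1}{e^\alpha-1}\,(\alpha,\nabla\chi)
=\frac{2(\nabla D,\nabla\chi)}{D}.$$
Let $h_i$ be an orthonormal basis of $E$. The Casimir $\sum h_i^2+\sum_\alpha X_\alpha X_{-\alpha}$ of $G$ acts by some scalar $\kappa$. Taking its trace against $\exp x$ and multiplying by $D$, we get
$$\kappa D\chi=D\,L\chi+2(\nabla D,\nabla\chi)=L(D\chi)-|\rho|^2D\chi,$$
which holds everywhere by continuity. So $D\chi$ is an eigenfunction of $L$, and its term $e^{\mu+\rho}$ gives the eigenvalue. \hfill Q.E.D.

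\medskip\noindent{\it Proof of the Theorem.} The center of $B$ lies in $H$, so it acts diagonalizably and $V_\lambda\otimes S^\pm$ are completely reducible. Write the left side of (\ref{main}) as $\sum_{\mu\in M}n_\mu U_\mu$, with $M\subset E$ finite and every $n_\mu\neq0$. The list of spin weights says that $\ch S^+-\ch S^-=D_F/D_B$, so
\begin{equation}\label{char}
D_F\ch V_\lambda=\sum_{\mu\in M}n_\mu\,D_B\ch U_\mu .
\end{equation}
Apply $L-|\lambda+\rho_F|^2$. By the Lemma and the independence of the characters,
\begin{equation}\label{sphere}
|\mu+\rho_B|=|\lambda+\rho_F|\qquad\hbox{for all }\mu\in M .
\end{equation}

Call $x\in{\cal W}_B$ {\it generic} if it lies on no root hyperplane of $F$ and the numbers $(\mu,x)$, $\mu\in M$, are distinct. This excludes finitely many hyperplanes. A generic $x$ selects the $c\in C$ for which $x\in c{\cal W}_F$, and the $\mu\in M$ for which $(\mu,x)$ is largest. Compare the leading terms of the two sides of (\ref{char}), that is, the terms $ae^\nu$ with $(\nu,x)$ largest:
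\begin{equation}\label{lead}
\sgn(c)\,e^{c(\lambda+\rho_F)}=n_\mu\,e^{\mu+\rho_B}.
\end{equation}
Indeed, on the left the leading term is $e^{\lambda+\rho_F}$ when $c=1$, and the other chambers follow because $D_F\ch V_\lambda$ is alternating. On the right each $D_B\ch U_{\mu'}$ has leading term $e^{\mu'+\rho_B}$, because $x$ is interior to ${\cal W}_B$. Thus $\mu=c\bullet\lambda$ and $n_\mu=\sgn(c)$.

Every $c\in C$ is selected by some generic $x$. {\it So is every $\mu\in M$.} For the point $\mu+\rho_B$ is interior to ${\cal W}_B$, and (\ref{sphere}) gives
$$(\mu-\mu',\ \mu+\rho_B)=\tfrac12|\mu-\mu'|^2>0\qquad(\mu'\in M,\ \mu'\neq\mu),$$
so any generic $x$ close enough to $\mu+\rho_B$ selects $\mu$. Hence $M=\{c\bullet\lambda:c\in C\}$, with coefficients $\sgn(c)$. These weights are dominant integral because they are highest weights, and distinct because the points $c(\lambda+\rho_F)$ are interior to different chambers. \hfill Q.E.D.

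\medskip
The other general statements of \cite{GKRS} follow. Dividing the character of (\ref{main}) by its case $\lambda=0$ gives
$$\ch V_\lambda=\frac{\sum_{c\in C}\sgn(c)\ch U_{c\bullet\lambda}}{\sum_{c\in C}\sgn(c)\ch U_{c\bullet0}}.$$
If $B\neq F$, then $\dim S^+=\dim S^-$, and so $\sum_{c\in C}\sgn(c)\dim U_{c\bullet\lambda}=0$.

For the description of multiplets by infinitesimal characters, consider the dominant weights $\mu$ of $B$ for which $\mu+\rho_B$ is regular and integral for $F$. Such a $\mu+\rho_B$ is interior to one chamber $c{\cal W}_F$, $c\in C$, so $\mu=c\bullet\lambda$ for exactly one pair $(c,\lambda)$. The Harish-Chandra isomorphism identifies the center of the enveloping algebra of $B$ with the $W(B)$-invariant polynomials, which act on $U_\mu$ by their values at $\mu+\rho_B$. The $W(F)$-invariant polynomials separate the orbits of $W(F)$. So they act by the same scalars on two of these $U_\mu$ exactly when both belong to the ${\bf m}$-element multiplet of one $\lambda$.

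The comparison (\ref{lead}) also gives Kostant's refinement \cite{K} that $U_{c\bullet\lambda}$ occurs exactly once in $V_\lambda\otimes(S^+\oplus S^-)$. Passing to this module changes the minus sign in each factor of $D_F/D_B$ to a plus sign. The leading exponents stay the same, and the leading coefficients become $1$.

For $B=H$ we have $D_B=1$, $C=W(F)$ and $\ch U_\mu=e^\mu$, and the argument proves the Weyl character formula. For $B=B_4$ and $F=F_4$, the chamber ${\cal W}_B$ is $x_1\ge x_2\ge x_3\ge x_4\ge0$, and the roots $\psi$ are the eight vectors $\frac12(1,\pm1,\pm1,\pm1)$. Only two of their hyperplanes, $x_1-x_2-x_3=\pm x_4$, meet the interior of ${\cal W}_B$, and they cut it into three pieces. In these pieces the leading terms of $\prod(e^{\psi/2}-e^{-\psi/2})$ are
$$e^{(2,0,0,0)},\qquad -e^{(\frac32,\frac12,\frac12,\frac12)},\qquad e^{(1,1,1,0)}.$$
So for $\lambda=0$ we recover the supergravity triple, $S^+-S^-={\bf44}-{\bf128}+{\bf84}$.

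\end{document}
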